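# A short proof that the limit crossing number of a periodic graph is computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $c_n$ be the crossing number of the graph obtained by joining $n$ copies of a tile in a cycle. Dvořák and Mohar proved that $c_n/n$ is within $\varepsilon$ of its limit once $n$ exceeds a computable threshold of order $\varepsilon^{-6}$. We give a short proof, which also lowers the threshold to $O(\varepsilon^{-3})$. The main step cuts an optimal drawing into four arcs by a single extremal choice.

## 1. Introduction

Graphs may have loops and parallel edges. A *tile* $T=(G,A,B)$ of *width* $k$ is a finite graph $G$ with two vertex sequences $A=(a_1,\dots,a_k)$ and $B=(b_1,\dots,b_k)$, in which repetitions are allowed.

Take copies $G_i$ of $G$ for $i\in\mathbb Z$. For all $i$ and $j$, join $b_j$ in $G_i$ to $a_j$ in $G_{i+1}$ by an *external* edge. Call the resulting graph $H_\infty=H_\infty(T)$. Reading $i$ modulo $n$ gives the *periodic graph* $H_n=H_n(T)$, which is denoted $\odot(T^n)$ in [1]. Let $c_n=c_n(T)$ be its crossing number, and put $c_0=0$.

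**Previous results.** Pinontoan and Richter [2] proved that $c(T)=\lim c_n/n$ exists when $G$ is connected. Their abstract also states a convergence rate, but, as explained in [1], their results do not give it. Dvořák and Mohar [1] proved that the limit exists for every tile. Answering a question of Richter, they also showed that $|c_t/t-c(T)|\le\varepsilon$ for all $t\ge N$, where $N=O(\varepsilon^{-6})$ is computable. I know of no other proof of their theorem and no better bound.

We prove the following stronger statement.

> **Theorem.** For every tile $T$, the limit $c(T)$ exists, and one can compute from $T$ an integer $C\ge1$ such that
> $$-C\ \le\ c_t(T)-c(T)\,t\ \le\ C\,t^{2/3}\qquad\text{for all }t\ge1 .$$
> In particular, $|c_t(T)/t-c(T)|\le\varepsilon$ for all $t\ge N=\lceil (C/\varepsilon)^3\rceil$.

**What is new.** The proof in [1] introduces a weighted crossing number and a minimal counterexample for it. It then excludes heavily crossed tiles, excludes crossings between distant tiles, and finally cuts the drawing. Seven interdependent parameters control these stages.

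Here all of this is replaced by Lemma 4, which takes an ordinary optimal drawing and cuts it once, using one threshold. Two observations make this possible.

- An extremal pair of nested chords shows where to cut, whether or not distant tiles cross.
- Heavily crossed edges need not be excluded. They are so few that we can afford one crossing for each pair of them.

The supporting ideas are known. Lemma 3 is a form of the subadditivity in [2]. The reduction by Menger's theorem, the uncrossing in Lemma 2, and the two ways of closing an arc in Lemma 4 have counterparts in [1]. Section 5 is a quantitative version of the usual argument for Fekete's lemma. Everything we need is proved below, except Menger's theorem.

Throughout, the constants in $O(\cdot)$ depend only on the tile and can be computed from it.

## 2. Preliminaries

Drawings are polygonal and in general position, and $\operatorname{cr}(D)$ is the number of crossings of a drawing $D$. Repeating one drawing of the tile in $n$ sectors of an annulus shows that $c_n=O(n)$.

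**Lemma 1.** *It suffices to prove the Theorem for tiles with the following two properties.*

- **(C)** *$H_\infty$ is connected.*
- **(L)** *For some permutation $\pi$, the graph $G$ has edge-disjoint paths $P_1,\dots,P_k$, possibly trivial, with $P_j$ joining $a_j$ to $b_{\pi(j)}$.*

*Proof.* Each component of $H_1$ defines a tile, and $c_n$ is additive over these tiles. So assume that $H_1$ is connected. Then the shift $\sigma\colon G_i\to G_{i+1}$ permutes the components of $H_\infty$ transitively. Fix a component $\Gamma$, and write $\{i:\sigma^i\Gamma=\Gamma\}=d\mathbb Z$ with $d\ge0$. These are computable: $d$ is the gcd of the signed counts of external edges on the cycles of $H_1$, and $V(\Gamma)$ is obtained by lifting a spanning tree of $H_1$ and shifting it by multiples of $d$.

If $d=0$, then $H_n=H_\infty/\sigma^n$ consists of $n$ disjoint copies of $\Gamma$, so $c_n=nc_1$ and the Theorem holds. If $d\ge1$, then $\Gamma=H_\infty(S)$, where the tile $S$ is the part of $\Gamma$ in $d$ consecutive copies of $G$. Now $H_n$ has $g=\gcd(n,d)$ components, each isomorphic to $\Gamma/\sigma^{nd/g}=H_{n/g}(S)$. Thus $c_n(T)=g\,c_{n/g}(S)$. Since $g\le d$, the Theorem for $S$ implies it for $T$, with constant $dC$. So we may assume (C).

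Suppose that (L) fails. By Menger's theorem, there is a partition $V(G)=U\cup W$ with
$$k':=|E(U,W)|+|\{j:a_j\in W\}|+|\{j:b_j\in U\}|<k .$$
Regroup the vertices of $H_\infty$, taking $W_i\cup U_{i+1}$ as the new $i$th copy. An edge from $U_i$ to $W_{i+1}$ now skips a copy, so we subdivide it by a vertex in that copy. This gives a tile of width $k'$ that satisfies (C) and has the same numbers $c_n$. Repeat until (L) holds. ∎

From now on we assume (C) and (L).

**Lemma 2 (uncrossing).** *Let $D$ be a drawing of a graph $J$. Take $h$ curves whose ends are vertices of $D$ and which otherwise avoid its vertices and crossings. Suppose that they cross $D$ a total of $x$ times. They may meet themselves and each other arbitrarily. Then $J$, with the $h$ corresponding edges added, has crossing number at most $\operatorname{cr}(D)+x+\binom h2$.*

*Proof.* Perturb the curves into general position. If a curve crosses itself, cut out the loop. If two curves cross twice, exchange their segments between these two crossings and pull the curves apart at both points. Each step keeps the ends of every curve, does not increase $x$, and decreases the number of crossings among the curves, self-crossings included. When no step applies, the curves are simple and any two cross at most once. ∎

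**Arcs.** For integers $x\le y\le x+n$, the *arc* $(x,y]$ of $H_n$ consists of $G_{x+1},\dots,G_y$ and the external edges from $G_i$ to $G_{i+1}$ for $x<i<y$. Its *length* is $y-x$. To *close* a nonempty arc is to add, for each $j$, an edge from $b_j$ in $G_y$ to $a_j$ in $G_{x+1}$. The result is $H_{y-x}$.

**Loads.** Let $E_i$ consist of the edges of $G_i$ and the external edges from $G_i$ to $G_{i+1}$. By (C), we can find a finite connected subgraph of $H_\infty$ containing $E_0$. Fix one, and let $R_i$ be the image in $H_n$ of its $i$th shift. Then $R_i$ is connected, and every edge closing $(x,y]$ has one end in $R_y$ and the other in $R_x$.

Given an optimal drawing $D$ of $H_n$, let the *load* $w_i$ be the number of crossings on the edges of $R_i$. Each edge lies in $O(1)$ of the graphs $R_0,\dots,R_{n-1}$, so
$$w_0+\dots+w_{n-1}=O(c_n)=O(n).\tag{1}$$

Any two points in the drawing of $R_i$ can be joined by a curve that crosses $D$ only $O(w_i+1)$ times. Indeed, follow a path in $R_i$, staying slightly to one side of it. The path has $O(1)$ vertices, each of degree $O(1)$, so passing them costs $O(1)$ crossings. We say that such a curve runs *beside* $R_i$. When we concatenate curves at a vertex or a crossing, we likewise step around that point at a cost of $O(1)$.

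## 3. Merging

**Lemma 3.** *There is a computable integer $K\ge0$ such that $c_{m+n}\le c_m+c_n+K$ for all $m,n\ge1$.*

*Proof.* Take optimal drawings of $H_m$ and $H_n$. By (1), after shifting indices we have $w_0=O(1)$ in both. In each drawing, make a face incident with a vertex of $R_0$ the outer face. Place the two drawings side by side.

To obtain $H_{m+n}$, we delete the external edges of $E_0$ in both graphs and join the arcs $(0,m]$ and $(0,n]$ cyclically by $2k$ new edges. Each new edge has one end in each of the two graphs $R_0$. Route it beside the first, through the outer face, and beside the second. By Lemma 2, this costs $O(1)$ crossings in total. ∎

## 4. Splitting

**Lemma 4.** *Every $n\ge2$ can be written as $n=n_1+n_2+n_3+n_4$, with integers $0\le n_i\le\lceil n/2\rceil$, so that*
$$c_{n_1}+c_{n_2}+c_{n_3}+c_{n_4}\le c_n+O(n^{2/3}).$$

*Proof.* We may assume that $n$ is large, since bounded $n$ are absorbed by the error term. Fix an optimal drawing $D$ of $H_n$. Call an index $i$, and the edges of $E_i$, *light* if $w_i\le n^{2/3}$, and *heavy* otherwise. By (1), there are $O(n^{1/3})$ heavy indices modulo $n$, and hence $O(n^{1/3})$ heavy edges. In particular, fewer than half of the indices are heavy. So after shifting indices we may assume that both $0$ and $m=\lfloor n/2\rfloor$ are light.

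**Where to cut.** A *chord* is a pair of light integers $x\le y$ such that the drawings of $R_x$ and $R_y$ have a common point. Among all pairs of chords $(p,s)$ and $(q,r)$ with
$$0\le p\le q\le m\le r\le s\le n,\qquad r-q\le n/2\le s-p,$$
choose one that minimizes $(q-p)+(s-r)$. Such pairs exist, because $(0,n)$ and $(m,m)$ form one. Cut $H_n$ into the four disjoint arcs
$$Y=(p,q],\qquad X=(q,r],\qquad Y'=(r,s],\qquad X'=(s,p+n].$$
In the picture, the dotted lines are the two chords.

```
          p ------- Y ------- q
        / :                   : \
  X'   0  :                   :  m   X
        \ :                   : /
          s ------- Y' ------ r
```

The lengths $|X|,|X'|,|Y|,|Y'|$ sum to $n$, and each is at most $\lceil n/2\rceil$. They will be the numbers $n_i$. The choice of the chords ensures that
$$\text{no light edge of }Y\text{ crosses a light edge of }Y'.\tag{2}$$
Indeed, such a crossing would give a chord $(x,y)$ with $p<x\le q$ and $r<y\le s$. This chord could replace $(q,r)$ if $y-x\le n/2$, and $(p,s)$ otherwise. Either replacement contradicts minimality.

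We now close each arc, in a separate drawing. Empty arcs satisfy the bounds below trivially.

**Closing $X$ and $X'$ through their chords.** Let $\kappa(X)$ be the number of crossings of $D$ with both edges in $X$. Keep $X$ as drawn in $D$. Route each of its $k$ closing edges beside $R_r$ to a common point with $R_q$, and then beside $R_q$. Since $q$ and $r$ are light, Lemma 2 gives
$$c_{|X|}\le\kappa(X)+O(n^{2/3}).\tag{3}$$
The same bound holds for $X'$, using the chord $(p,s)$.

**Closing $Y$ and $Y'$ around the rest of the graph.** Let $\lambda(Y)$ be the number of crossings of $D$ that involve a light edge of $Y$. Let $D_Y$ be the part of $D$ formed by all vertices of $Y$ and the light edges of $Y$. We apply Lemma 2 to $D_Y$ and the following curves.

- The heavy edges of $Y$, as drawn in $D$.
- The $k$ closing edges, routed as follows. By (L), the external edges and the copies of $P_1,\dots,P_k$ outside $Y$ form $k$ edge-disjoint trails that meet $Y$ only at their ends. The $j$th trail leads from $b_j$ in $G_q$ to some $a_{j'}$ in $G_{p+1}$. Follow it, and then continue beside $R_p$ to $a_j$.

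There are $h=O(n^{1/3})$ curves, so $\binom h2=O(n^{2/3})$. Since $p$ is light, the parts beside $R_p$ cross $D_Y$ only $O(n^{2/3})$ times. The remaining parts follow edges of $D$ outside $D_Y$, and together use each such edge at most once. Their crossings with $D_Y$, together with the crossings within $D_Y$, therefore number at most $\lambda(Y)$. Hence
$$c_{|Y|}\le\lambda(Y)+O(n^{2/3}).\tag{4}$$
The same bound holds for $Y'$.

**Adding up.** A crossing counted by $\kappa(X)$ or $\kappa(X')$ has both edges in that arc, so it is counted for no other arc. By (2), no crossing is counted by both $\lambda(Y)$ and $\lambda(Y')$. Thus
$$\kappa(X)+\kappa(X')+\lambda(Y)+\lambda(Y')\le c_n,$$
and the lemma follows from (3) and (4). ∎

## 5. Proof of the Theorem

Put
$$\gamma=\inf_{n\ge1}\frac{c_n+K}{n},\qquad e_0=0,\qquad e_n=c_n+K-\gamma n\quad(n\ge1).$$
Then $e_n\ge0$ and $\inf_{n\ge1} e_n/n=0$. By Lemma 3, $e_{m+n}\le e_m+e_n$. We show that $e_t=O(t^{2/3})$.

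For $n\ge2$, Lemma 4 gives $\sum_i e_{n_i}\le e_n+O(n^{2/3})$. By averaging, some nonzero $n'$ among the $n_i$ satisfies
$$n'\le\lceil n/2\rceil\le \tfrac23 n\qquad\text{and}\qquad \frac{e_{n'}}{n'}\le\frac{e_n}{n}+O(n^{-1/3}).\tag{5}$$

Fix $t\ge1$. Start with any $n$ for which $e_n/n\le t^{-1/3}$, and replace $n$ by $n'$ as long as $n>t$. Read in reverse order, the replaced values exceed $t$ and grow by a factor of at least $3/2$ at each step. So the errors in (5) add up to
$$O\Big(t^{-1/3}\sum_{i\ge0}(2/3)^{i/3}\Big)=O(t^{-1/3}).$$
We end with an $n$ such that $1\le n\le t$ and $e_n/n\le C_1t^{-1/3}$. Here $C_1$ is a positive integer that depends only on the constants of Lemmas 3 and 4, so it is computable.

Write $t=un+v$ with $0\le v<n$. Since $u\ge1$, we have $v<t/2$, and
$$e_t\le u\,e_n+e_v\le C_1t^{2/3}+e_v .$$
As $1+3\cdot2^{-2/3}<3$, induction on $t$ gives $e_t\le3C_1t^{2/3}$. Therefore
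$$-K\le c_t-\gamma t\le3C_1t^{2/3}\qquad\text{for all }t\ge1 .$$
So $c(T)$ exists and equals $\gamma$, and the Theorem holds with $C=\max(K,3C_1)$. ∎

In particular, one can approximate $c(T)$ within $\varepsilon$ by computing the crossing number of a single graph $H_N$ with $N=O(\varepsilon^{-3})$.
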